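\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restateone}{Theorem 1}
\newtheorem*{restatetwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\VCSP}{\mathrm{VCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\Feas}{\operatorname{Feas}}
\newcommand{\Opt}{\operatorname{Opt}}
\newcommand{\Mj}{\mathrm{Mj}}
\newcommand{\Mn}{\mathrm{Mn}}
\newcommand{\crs}{\operatorname{cr}}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\mainthm}{Let $\Gamma$ be a finite language of cost functions over a finite domain that contains all lists of size at most three. Then $\VCSP(\Gamma)$ is solvable in polynomial time on all instances, or it is NP-hard already on planar instances.}
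\newcommand{\twothm}{There is a finite language $\Gamma$ of relations, containing all lists of size at most two, such that $\CSP(\Gamma)$ is NP-complete but is solvable in polynomial time on instances with a planar incidence graph.}

\title{A Dichotomy for Planar Constraint Satisfaction with Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several NP-hard constraint problems, such as \textsc{Max Cut}, \textsc{Not-All-Equal 3-SAT} and \textsc{4-Coloring}, become easy on planar instances. We study whether this can happen when every variable may be given a list of allowed values. We prove that it cannot. Over any finite domain, a constraint language with lists is either tractable on all instances or NP-hard on planar ones. This holds for relations of any arity, and also for cost functions. In particular, Bulatov's dichotomy for conservative constraint satisfaction holds unchanged in the plane. Earlier planar classifications required a Boolean domain or the presence of all soft unary costs. Our proof only uses lists of size at most three, and this bound is sharp: we construct an NP-complete language with all lists of size at most two whose planar instances can be solved in polynomial time.
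\end{abstract}

\section{Introduction}
The constraint satisfaction problem (CSP) and its optimization version, the valued CSP (VCSP), give a common format to satisfiability, coloring and cut problems. A specific problem is obtained by fixing a \emph{language} $\Gamma$ of permitted relations or cost functions. The complexity of every finite language is known. The classification is due to Bulatov~\cite{Bulatov17} and Zhuk~\cite{Zhuk} for relations, and it extends to cost functions by~\cite{KKR,KO}. The hardness proofs behind it give no control over the shape of the instances, and the classification changes when instances have to be planar. For example, \textsc{Not-All-Equal 3-SAT}~\cite{Moret}, \textsc{Max Cut}~\cite{Hadlock} and \textsc{4-Coloring} all become tractable. Each of the three becomes hard again if variables may be given \emph{lists} of allowed values. Two questions arise.
\begin{enumerate}
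\item Is there any NP-hard language with lists that is tractable on planar instances?\label{q:lists}
\item If not, how long do the lists have to be? Is it enough to be able to fix the value of a variable?\label{q:size}
\end{enumerate}

We first describe what is known. Languages of relations that contain all lists are called \emph{conservative}. They include the list homomorphism problems, and were classified on general instances by Bulatov~\cite{Bulatov11}. On planar instances, Boolean languages of relations were classified by Dvo\v{r}\'ak and Kupec~\cite{DK} together with Kazda, Kolmogorov and Rol\'inek~\cite{KaKR}. The work closest to ours is that of Fulla and \v{Z}ivn\'y~\cite{FZ}. They proved, over every finite domain, that an NP-hard language stays hard in the plane if it contains all $\{0,1\}$-valued unary \emph{cost functions}. This hypothesis is much stronger than the presence of lists. No language of relations satisfies it, and adding such costs makes even \textsc{2-SAT}, \textsc{Horn-SAT} and linear equations NP-hard. Their theorem therefore leaves question~\ref{q:lists} open, already for the decision problems covered by Bulatov's dichotomy.

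Question~\ref{q:size} is motivated by the role of constants, that is, lists of size one. The general classification starts by reducing to languages with constants. Over a Boolean domain, constants suffice to remove every advantage of planarity~\cite{DK,FZ}. One could hope that the same is true over all domains.

\paragraph{Our results}
We answer both questions. Our main result settles question~\ref{q:lists}, for relations and cost functions alike.

\begin{theorem}\label{thm:main}
\mainthm
\end{theorem}

For relations, Theorem~\ref{thm:main} says that Bulatov's criterion also describes the tractable conservative languages in the plane. It implies the theorem of Fulla and \v{Z}ivn\'y mentioned above, since soft unary costs simulate lists. It also classifies these languages on every minor-closed class of incidence graphs. Such a class either has bounded treewidth, so that dynamic programming applies, or contains all planar graphs~\cite{RS}.

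The usual way to prove planar hardness is to replace the crossings of an instance by crossover gadgets. An arbitrary language need not have a crossover gadget. Moreover, the polymorphisms of a language only describe what it can express by unrestricted gadgets. We therefore argue in the opposite direction. We assume that no \emph{planar} gadget expresses a hard problem on two domain values. From this assumption alone we construct operations that preserve the optimal solutions of \emph{all} instances, and the known algorithms then apply.

Several tools in this construction have precedents. The conflict graph on ordered pairs of values, and the idea of defining a ternary operation through binary gadgets that single out one of three values, appear in work of Takhanov~\cite{Takhanov}, Kolmogorov and \v{Z}ivn\'y~\cite{KZ}, and Fulla and \v{Z}ivn\'y~\cite{FZ}. Hell and Rafiey~\cite{HR} use similar ideas for list homomorphisms to digraphs. The division of pairs of values into types follows Bulatov~\cite{Bulatov11}. The main new difficulty is that, without soft unary costs, a tractable language may mix Horn clauses, 2-clauses, linear equations and costs. We show that planar gadgets suffice to separate these parts, and to construct a minority operation on the linear part.

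The answer to question~\ref{q:size} is that constants are not enough, and that the number three in Theorem~\ref{thm:main} is optimal unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:two}
\twothm
\end{theorem}

\paragraph{Organization}
Section~\ref{sec:prelim} contains definitions and the known results that we use. In Section~\ref{sec:pairs} we classify pairs of values by the planar gadgets they admit. In Section~\ref{sec:operations} we construct the operations and prove Theorem~\ref{thm:main}. Theorem~\ref{thm:two} is proved in Section~\ref{sec:two}, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries}\label{sec:prelim}
Let $D$ be a finite domain. A \emph{pair} is a two-element subset of $D$. Given tuples $s^1,\dots,s^k$ of equal length, their $i$-th \emph{column} is $(s^1_i,\dots,s^k_i)$, and the \emph{box} they span is the product of the sets $\{s^1_i,\dots,s^k_i\}$. Operations on $D$ are applied to tuples column by column. An operation is \emph{conservative} if it always returns one of its arguments. On a pair, a \emph{semilattice operation} is a commutative conservative binary operation. The \emph{majority} operation $\Mj$ returns the value that occurs at least twice among its three arguments. The \emph{minority} operation $\Mn$ returns the value that occurs an odd number of times.

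\paragraph{Instances}
A \emph{cost function} is a map $\gamma\colon D^r\to\mathbb{Q}\cup\{\infty\}$. A tuple of finite cost is \emph{feasible}. We write $\Feas\gamma$ for the set of feasible tuples, and $\Opt\gamma$ for the set of feasible tuples of minimum cost. A relation is identified with the cost function that is $0$ on its tuples and $\infty$ elsewhere. A \emph{list} is a unary relation, and a \emph{language} is a set of cost functions.

An instance of $\VCSP(\Gamma)$ is a sum of constraints $w\cdot\gamma(v_1,\dots,v_r)$, where $\gamma\in\Gamma$, the $v_i$ are variables, and $w\ge0$ is rational. We use the convention $0\cdot\infty=\infty$. The task is to minimize the sum. An \emph{optimal solution} is an assignment of finite and minimum cost. If $\Gamma$ consists of relations, this is the decision problem $\CSP(\Gamma)$.

The \emph{incidence graph} of an instance joins each constraint to its variables. As in~\cite{DK,FZ}, an instance is \emph{planar} if this graph has a plane drawing in which the edges around each constraint appear clockwise in the order of its arguments. The condition on the order only makes Theorem~\ref{thm:main} stronger. The algorithm of Theorem~\ref{thm:two} does not need it.

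\paragraph{Planar gadgets}
A \emph{planar gadget} is a planar instance drawn in a disk, with variables $v_1,\dots,v_r$ joined to the boundary in clockwise order by curves that cross neither the drawing nor each other. These variables need not be distinct. The gadget \emph{expresses} the function of $v_1,\dots,v_r$ obtained by minimizing over all other variables.

Let $\PP$ be the smallest language that contains $\Gamma$ and is closed under expression by planar gadgets, multiplication by nonnegative rationals, addition of rational constants, and $\Opt$. It is also closed under $\Feas$, as $\Feas\gamma=0\cdot\gamma$.

\begin{proposition}[\cite{FZ}]\label{prop:closure}
For every finite $\Gamma'\subseteq\PP$, planar $\VCSP(\Gamma')$ reduces in polynomial time to planar $\VCSP(\Gamma)$.
\end{proposition}

We only use the following gadgets, each of which is clearly planar.

\begin{observation}\label{obs:gadgets}
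The language $\PP$ contains the equality relations of arity two and three, and is closed under:
\begin{enumerate}
\item minimizing over a coordinate, which for relations is projection;
\item adding a unary member of $\PP$ at a coordinate;
\item \emph{attaching} a binary $\beta\in\PP$ at a coordinate, which turns $\gamma(\dots,x,\dots)$ into the function $\gamma'(\dots,y,\dots)=\min_x\bigl(\gamma(\dots,x,\dots)+\beta(x,y)\bigr)$;
\item swapping the arguments of a binary function, and adding two binary functions.
\end{enumerate}
\end{observation}

In particular, binary relations can be composed and intersected. If $\Gamma$ contains all lists of size at most three, we can also restrict a function to the box spanned by three tuples. We can also \emph{pin} a coordinate, meaning that we fix its value and remove it. We use these facts without further reference.

\paragraph{Known classifications}
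A language over a pair \emph{admits} a triple $\langle f_1,f_2,f_3\rangle$ of ternary operations if
\[
\sum_{k=1}^3\gamma\bigl(f_k(s^1,s^2,s^3)\bigr)\le\sum_{k=1}^3\gamma(s^k)
\]
for all its members $\gamma$ and all feasible $s^1,s^2,s^3$. Its relations are then closed under each $f_k$.

\begin{proposition}[\cite{CCJK,FZ}]\label{prop:boolean}
Suppose that a finite language over a two-element domain contains the disequality relation and both lists of size one. If it admits none of $\langle\Mj,\Mj,\Mj\rangle$, $\langle\Mn,\Mn,\Mn\rangle$ and $\langle\Mj,\Mj,\Mn\rangle$, then its VCSP is NP-hard on planar instances.
\end{proposition}

Indeed, disequality and the two lists exclude the other five tractable Boolean cases of~\cite{CCJK}. By~\cite{FZ}, a hard Boolean language stays hard in the plane unless it is invariant under exchanging the two values, and a list of size one is not invariant.

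An operation \emph{preserves optima} if, for every instance of $\VCSP(\Gamma)$, planar or not, it maps optimal solutions to an optimal solution.

\begin{proposition}[\cite{Bulatov11,KKR,KO}]\label{prop:tractable}
Let $\Gamma$ be a finite language that contains all lists of size at most two. Suppose that for every pair $B$ some conservative operation preserves optima and restricts to a semilattice, majority or minority operation on $B$. Then $\VCSP(\Gamma)$ is solvable in polynomial time.
\end{proposition}

For relations this is Bulatov's theorem~\cite{Bulatov11}. For cost functions it is the standard tractability criterion in a different wording, as follows. The operations that preserve optima form the support clone of $\Gamma$~\cite{TZ}, which is idempotent. If this clone had no Taylor operation, it would act by projections on a two-element quotient of a subalgebra~\cite{BJ}. Since pairs are subalgebras, it would then act by projections on a pair, contrary to the hypothesis. A Taylor operation in the support clone gives tractability whenever the relations $\Feas\gamma$, for $\gamma\in\Gamma$, form a tractable language~\cite{KKR,KO}. They do so by Bulatov's theorem.

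\section{Classifying pairs of values by planar gadgets}\label{sec:pairs}
In this section and the next, $\Gamma$ is a finite language that contains all lists of size at most three. For a pair $B$, let $\PP_B$ consist of the members of $\PP$ whose feasible tuples have all entries in $B$. We view it as a language over $B$.

\begin{definition}
A pair $B$ is \emph{symmetric} if the disequality relation on $B$ belongs to $\PP$. It is \emph{hard} if it is symmetric and $\PP_B$ admits none of the three triples in Proposition~\ref{prop:boolean}.
\end{definition}

A hard pair will give planar NP-hardness at once. Until the proof of Theorem~\ref{thm:main} we therefore assume that \emph{no pair is hard}.

We begin with the pairs that are not symmetric. A \emph{choice} is an ordered pair $p=(a,b)$ of distinct values, read as ``from $a$ and $b$, take $b$''. Its \emph{opposite} is $\bar p=(b,a)$.

\begin{definition}
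Choices $(a,b)$ and $(c,d)$ \emph{conflict} if some binary relation in $\PP$ contains $(a,d)$ and $(b,c)$ but not $(b,d)$. A choice $(a,b)$ is \emph{preferred} if some unary $\mu\in\PP$ has $\mu(b)<\mu(a)<\infty$. A pair is \emph{weighted} if both its choices are preferred.
\end{definition}

Conflict is a symmetric relation, and the equality relation shows that $p$ conflicts with $\bar p$. A pair is symmetric exactly when each of its choices conflicts with itself. Indeed, disequality witnesses both conflicts, and the intersection of two witnesses, restricted to the pair, is disequality. On a weighted pair, scaling and adding constants yield every rational-valued unary function.

\begin{lemma}\label{lem:conflict}
Let $p$ conflict with $q$.
\begin{enumerate}
\item[(a)] If $\bar q$ conflicts with $r$, then $p$ conflicts with $r$.
\item[(b)] If $q$ is preferred, then so is $\bar p$. In particular, a symmetric pair with a preferred choice is weighted.
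\end{enumerate}
\end{lemma}
\begin{proof}
Write $p=(a,b)$ and $q=(c,d)$. Take a witness $R$ and restrict its second coordinate to $\{c,d\}$. Then $a$ is related to $d$, and $b$ is related only to $c$.

For (a), let $r=(x,y)$ and let $S$ contain $(d,y)$ and $(c,x)$ but not $(c,y)$. The composition of $R$ and $S$ contains $(a,y)$ and $(b,x)$ but not $(b,y)$.

For (b), let $\mu(d)<\mu(c)<\infty$ and put $\nu(x)=\min_y(R(x,y)+\mu(y))$. Then $\nu(a)=\mu(d)<\mu(c)=\nu(b)$. The last statement is the case $p=q$.
\end{proof}

\begin{lemma}\label{lem:orientation}
There is a set $T$ that consists of exactly one choice from each pair that is not symmetric, such that:
\begin{enumerate}
\item[(a)] no member of $T$ conflicts with a member of $T$ or with a choice from a symmetric pair;
\item[(b)] if $p\in T$ and its pair is not weighted, then $\bar p$ is not preferred.
\end{enumerate}
\end{lemma}
\begin{proof}
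Start with the preferred choices whose opposites are not preferred. By Lemma~\ref{lem:conflict}(b) there is no conflict among them, including conflicts of a choice with itself. Extend them to a maximal set $T$ with no such conflict. Then $T$ contains no two opposite choices and no choice from a symmetric pair, and (b) holds.

Suppose that $t\in T$ conflicts with a choice $q$. By Lemma~\ref{lem:conflict}(a), $\bar q$ conflicts with no member of $T$. Neither does $\bar q$ conflict with itself, since it would then conflict with $t$. By maximality, $\bar q\in T$. So the pair of $q$ is not symmetric, which proves (a).

Finally, consider a pair with neither choice in $T$. By the previous paragraph, neither choice conflicts with a member of $T$. By maximality each conflicts with itself, so the pair is symmetric.
\end{proof}

Fix such a set $T$. Next we give every symmetric pair $B$ one of three \emph{types}.
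\begin{itemize}
\item The pair may be \emph{weighted}. A nonconstant finite unary function admits neither $\langle\Mj,\Mj,\Mj\rangle$ nor $\langle\Mn,\Mn,\Mn\rangle$. So $\PP_B$ admits $\langle\Mj,\Mj,\Mn\rangle$, and its relations are closed under both $\Mj$ and $\Mn$.
\item The pair is \emph{affine} if some relation in $\PP_B$ is not closed under $\Mj$. Then $B$ is not weighted, and $\PP_B$ admits $\langle\Mn,\Mn,\Mn\rangle$. So its relations are closed under $\Mn$.
\item Otherwise the pair is \emph{bijunctive}.
\end{itemize}
A pair \emph{of type} $\tau$ is always understood to be symmetric. A \emph{link} between symmetric pairs $B$ and $B'$ is a relation $R\subsetneq B\times B'$ in $\PP$ that contains the graph of a bijection.

\begin{lemma}\label{lem:link}
Linked pairs have the same type. If a link has three elements, this type is bijunctive.
\end{lemma}
\begin{proof}
A link with two elements is a bijection. Attaching it at every coordinate translates between $\PP_B$ and $\PP_{B'}$, so the types agree.

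Suppose that $R$ misses only $(b,d)$. Compose $R$, the disequality on $B'$, and the converse of $R$. The result is $B^2\setminus\{(b,b)\}$, which is not closed under $\Mn$. Hence $B$ is bijunctive. The same argument applies to $B'$.
\end{proof}

The remaining three lemmas of this section extract gadgets of small arity from a function of any arity. Let $R\in\PP$ be a nonempty relation and let $u\notin R$. A \emph{critical set} for $u$ is an inclusion-minimal set $K$ of coordinates such that $u|_K$ is not in the projection $R|_K$. For each $i\in K$, minimality gives a value $u'_i\ne u_i$ such that replacing $u_i$ by $u'_i$ turns $u|_K$ into a tuple of $R|_K$. We keep this notation below.

\begin{lemma}\label{lem:critical}
Let $K$ be a critical set for $u$.
\begin{enumerate}
\item[(a)] For distinct $i,j\in K$, the choices $(u'_i,u_i)$ and $(u'_j,u_j)$ conflict.
\item[(b)] If $|K|\ge3$ and all pairs $B_i=\{u_i,u'_i\}$ with $i\in K$ are symmetric, then they are all affine.
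\end{enumerate}
\end{lemma}
\begin{proof}
For (a), pin all coordinates of $R|_K$ other than $i,j$ to their values in $u$. The result is a witness.

For (b), write $0$ for $u_i$ and $1$ for $u'_i$ in each $B_i$. Take distinct $i,j,k\in K$. Pin the other coordinates of $R|_K$ as before, and restrict to $B_i\times B_j\times B_k$. We get a relation that contains $100$, $010$ and $001$ but not $000$.

The witness from (a), restricted to $B_j\times B_i$, contains $01$ and $10$ but not $00$. Composing it with the disequality on $B_j$ gives a relation in $B_j\times B_i$ that contains $00$ and $11$ but not $10$. Attach this relation at $j$, and its analogue at $k$. The result lies in $\PP_{B_i}$, and it still contains $100$, $010$ and $001$ but not $000$. It is not closed under $\Mj$, so $B_i$ is affine.
\end{proof}

\begin{lemma}\label{lem:unary}
If $\gamma\in\PP$ and $\gamma(s)<\gamma(u)<\infty$, then there is a coordinate $i$ with $s_i\ne u_i$ such that $(u_i,s_i)$ is preferred.
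\end{lemma}
\begin{proof}
In the box spanned by $s$ and $u$, take a tuple $s'$ with $\gamma(s')<\gamma(u)$ that is closest to $u$ in Hamming distance. Choose $i$ with $s'_i\ne u_i$, so that $s'_i=s_i$. Restrict $\gamma$ to the box spanned by $s'$ and $u$, and minimize over all coordinates except $i$. Every tuple in this box other than $s'$ costs at least $\gamma(u)$. So the resulting function $\mu$ has $\mu(s_i)=\gamma(s')<\gamma(u)=\mu(u_i)$.
\end{proof}

The last lemma is a form of the swapping lemma of Fulla and \v{Z}ivn\'y~\cite{FZ}. We repeat their argument to show that it needs no soft unary costs.

\begin{lemma}\label{lem:swap}
Let $s,t$ be optimal solutions of any instance of $\VCSP(\Gamma)$, and let $X$ be a set of variables. Suppose that the assignment equal to $t$ on $X$ and to $s$ elsewhere is not optimal. Then there are variables $i\in X$, $j\notin X$ and a binary $\beta\in\PP$ with
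\begin{equation}\label{eq:swap}
\beta(s_i,s_j)+\beta(t_i,t_j)<\beta(s_i,t_j)+\beta(t_i,s_j).
\end{equation}
In particular, the left side is finite, $s_i\ne t_i$, and $s_j\ne t_j$.
\end{lemma}
\begin{proof}
Exchanging the values of $s$ and $t$ on $X$ increases the sum of their costs. It therefore does so for some single constraint. Among all functions $\gamma\in\PP$, applied to variables of the instance, for which the exchange increases the sum, take one of minimum arity. Its coordinates split into two nonempty groups, according to membership in $X$. If both are singletons we are done.

Otherwise call the groups $I$ and $J$, with $|J|\ge2$, and take $k\in J$. Describe a tuple by three letters that say whether it follows $s$ or $t$ on $I$, on $J\setminus\{k\}$, and on $k$. Then
\[
\gamma(sss)+\gamma(ttt)<\gamma(tss)+\gamma(stt).
\]
If $sts$ and $tst$ are both infeasible, restrict $k$ to $\{s_k,t_k\}$ and minimize over it. This keeps the right side and does not increase the left side, contradicting minimality. So by symmetry we may assume that $tst$ is feasible. Pin $J\setminus\{k\}$ to $s$, or pin $k$ to $t$. By minimality we obtain, respectively,
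\[
\gamma(tss)+\gamma(sst)\le\gamma(sss)+\gamma(tst),\qquad
\gamma(tst)+\gamma(stt)\le\gamma(sst)+\gamma(ttt).
\]
The first inequality shows that $sst$ is feasible. Adding the two and cancelling contradicts the strict inequality above.
\end{proof}

\section{Dichotomy for languages with lists of size three}\label{sec:operations}
We now build the operations required by Proposition~\ref{prop:tractable}, in three steps. First we obtain a binary operation that handles all pairs that are not symmetric. Then we use it to transform three optimal solutions so that only pairs of one type remain. Finally we define a ternary operation for each type.

Define $f(a,b)=b$ if $(a,b)\in T$, and $f(a,b)=a$ otherwise. This is a semilattice operation on every pair that is not symmetric. On a symmetric pair it returns its first argument.

\begin{lemma}\label{lem:binary}
The operation $f$ preserves optima.
\end{lemma}
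\begin{proof}
We first deal with the pairs that are not weighted. Let $h(a,b)=b$ if $(a,b)\in T$ and $\{a,b\}$ is not weighted, and let $h(a,b)=a$ otherwise.

\begin{claim}
If $s,t$ are feasible for $\gamma\in\PP$, then $\gamma(h(s,t))\le\gamma(s)$.
\end{claim}
\begin{claimproof}
Let $u=h(s,t)$, and suppose that $u$ is infeasible. Restrict $\Feas\gamma$ to the box spanned by $s,t$, and take a critical set for $u$. It contains a coordinate $i$ with $u_i\ne s_i$ and a coordinate $j$ with $u_j\ne t_j$. They are distinct because $u_i=t_i$. By Lemma~\ref{lem:critical}(a), $p=(s_i,t_i)$ conflicts with $q=(t_j,s_j)$.

We have $p\in T$, and $\bar p$ is not preferred by Lemma~\ref{lem:orientation}(b). Since $h(s_j,t_j)=s_j$, either $q\in T$, or its pair is symmetric, or its pair is weighted. The first two cases contradict Lemma~\ref{lem:orientation}(a), and the third contradicts Lemma~\ref{lem:conflict}(b). So $u$ is feasible.

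Wherever $u_i\ne s_i$, the choice $(u_i,s_i)$ is not preferred, by Lemma~\ref{lem:orientation}(b). Lemma~\ref{lem:unary} now gives $\gamma(u)\le\gamma(s)$.
\end{claimproof}

Let $s,t$ be optimal solutions. By the claim, $h(s,t)$ and $h(t,s)$ are optimal. Replacing $s,t$ by these two solutions does not change $f(s,t)$. So we may assume that $\{s_v,t_v\}$ is symmetric or weighted whenever $s_v\ne t_v$.

The assignment $f(s,t)$ equals $t$ on $X=\{v:(s_v,t_v)\in T\}$ and $s$ elsewhere. Suppose that it is not optimal. Take $i,j,\beta$ from Lemma~\ref{lem:swap}, and restrict $\beta$ to $\{s_i,t_i\}\times\{s_j,t_j\}$. The pair $\{s_i,t_i\}$ is weighted, as it is not symmetric.

The pair $\{s_j,t_j\}$ is weighted too. By~\eqref{eq:swap}, we have $\beta(s_i,s_j)<\beta(s_i,t_j)$ or $\beta(t_i,t_j)<\beta(t_i,s_j)$. In the first case, add a large finite cost to the value $t_i$ of the first coordinate and minimize over that coordinate. The resulting $\mu$ has $\mu(s_j)<\mu(t_j)<\infty$. The second case is analogous. So the pair has a preferred choice. If it is symmetric, it is weighted by Lemma~\ref{lem:conflict}(b), and otherwise it is weighted by our assumption.

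We can therefore add unary functions so that $\beta(s_i,s_j)=\beta(t_i,t_j)=0$. The other two values then have positive sum. Adding $\lambda$ to the value $t_i$ of the first coordinate and $-\lambda$ to the value $t_j$ of the second makes both of them positive, for a suitable $\lambda$. Now $\Opt\beta=\{(s_i,s_j),(t_i,t_j)\}$, so $(s_i,t_i)\in T$ conflicts with $(t_j,s_j)$. As $j\notin X$, the latter choice lies in $T$ or comes from a symmetric pair. This contradicts Lemma~\ref{lem:orientation}(a).
\end{proof}

For a type $\tau$, a \emph{$\tau$-triple} is a triple in $D^3$ in which any two distinct values form a pair of type $\tau$.

\begin{lemma}\label{lem:purify}
For each type $\tau$ there are conservative ternary operations $\pi_1,\pi_2,\pi_3$ that preserve optima, such that $\pi(x)=(\pi_1(x),\pi_2(x),\pi_3(x))$ is always a $\tau$-triple, and $\pi(x)=x$ for every $\tau$-triple $x$.
\end{lemma}
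\begin{proof}
To \emph{merge} $(a,b)$ means to keep it if $\{a,b\}$ is a pair of type $\tau$, and otherwise to replace both entries by $f(a,b)$. We show that merging two optimal solutions, column by column, gives two optimal solutions.

By Lemma~\ref{lem:binary} we may first replace $s,t$ by $f(s,t),f(t,s)$. They then differ only on symmetric pairs. It remains to copy $s_v$ into $t_v$ wherever the type of $\{s_v,t_v\}$ is not $\tau$. Suppose that the result is not optimal. Lemma~\ref{lem:swap} then gives~\eqref{eq:swap} for two symmetric pairs of different types. Restrict $\beta$ to these pairs. If one of its four values is infinite, then $\Feas\beta$ is a link, contradicting Lemma~\ref{lem:link}. Otherwise~\eqref{eq:swap} shows that some row and some column of $\beta$ are nonconstant. By pinning, both pairs have a preferred choice. So both are weighted, which is again a contradiction.

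A \emph{round} merges positions $(1,2)$, then $(1,3)$, then $(2,3)$ of a triple. Let $\pi$ perform two rounds. It fixes all $\tau$-triples. A triple with three values that is not a $\tau$-triple loses a value in the first round.

It remains to see that a round makes a triple constant if its values form a pair that is not of type $\tau$. The first merge gives $x_1=x_2$, and the second gives $x_1=x_3$. If the second merge leaves $x_1$ unchanged, we are done. Otherwise $(x_2,x_3)\in T$, and the third merge sets $x_2$ to $x_3$.
\end{proof}

We now only need operations on $\tau$-triples. Their values on triples with three distinct entries are determined by the following notion.

\begin{definition}\label{def:isolated}
Position $i$ of a $\tau$-triple $x$ is \emph{isolated} if there are a symmetric pair $\{c,d\}$ and a binary relation $S\in\PP$ such that $(x_i,d)\in S$, $(x_i,c)\notin S$, and $(x_j,c)\in S$ for both $j\ne i$.
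\end{definition}

We always restrict the witness $S$ to $\{x_1,x_2,x_3\}\times\{c,d\}$. A position whose value is repeated is never isolated. If $x$ has exactly two values, the remaining position is isolated, as witnessed by equality.

\begin{lemma}\label{lem:isolated}
A $\tau$-triple has at most two isolated positions. If $\tau$ is affine or weighted, it has at most one. In that case the pair $\{c,d\}$ of a witness has type $\tau$, and the witness is the function that sends the isolated value to $d$ and the other values to $c$.
\end{lemma}
\begin{proof}
Let $S$ witness that $i$ is isolated, and let $j\ne i$. The restriction of $S$ to $\{x_i,x_j\}\times\{c,d\}$ is a link. So $\{c,d\}$ has type $\tau$, by Lemma~\ref{lem:link}.

If $\tau$ is not bijunctive, this link has two elements, so $S$ is the stated function. Suppose that positions $1$ and $2$, say, have witnesses $S_1,S_2$ with pairs $\{c_1,d_1\}$ and $\{c_2,d_2\}$. Composing the converse of $S_1$ with $S_2$ gives $\{(d_1,c_2),(c_1,d_2),(c_1,c_2)\}$. This contradicts Lemma~\ref{lem:link}.

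If $\tau$ is bijunctive and all three positions are isolated, attach the three witnesses to the ternary equality relation. The result contains $(d_1,c_2,c_3)$, $(c_1,d_2,c_3)$ and $(c_1,c_2,d_3)$, but not $(c_1,c_2,c_3)$. By Lemma~\ref{lem:critical}(b) the pairs $\{c_i,d_i\}$ are affine, a contradiction.
\end{proof}

For a $\tau$-triple $x$, let $g(x)$ be the value in the first position that is not isolated. For an affine triple $x$, let $m(x)$ be the value in the isolated position if there is one, and $x_1$ otherwise. On triples with at most two values, $g$ is $\Mj$ and $m$ is $\Mn$.

\begin{lemma}\label{lem:majority}
Let $\tau$ be bijunctive or weighted, and let $R\in\PP$ be a relation. If all columns of $s^1,s^2,s^3\in R$ are $\tau$-triples, then $g(s^1,s^2,s^3)\in R$.
\end{lemma}
\begin{proof}
Restrict $R$ to the box spanned by the three tuples, and suppose that $u=g(s^1,s^2,s^3)\notin R$. A critical set for $u$ has at least two coordinates, since each $u_i$ occurs in its column. It has at most two by Lemma~\ref{lem:critical}(b). So we may assume that $R$ is binary, with columns $x$ and $y$.

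Let $i$ and $j$ be the first positions that are not isolated in $x$ and $y$, respectively. Then $(x_i,y_j)\notin R$, so $i\ne j$. By symmetry assume $i<j$. Position $i$ is then isolated in $y$; let $S$ be a witness. Let $k$ be the third position.

Suppose that $(x_i,y_k)\in R$. Note that $x_i\ne x_j$, because $(x_j,y_j)\in R$. The converse of $R$, with $c=x_i$ and $d=x_j$, then shows that $j$ is isolated in $y$. If instead $(x_i,y_k)\notin R$, then $x_i$ is related only to $y_i$. The composition of $R$ and $S$ then shows that $i$ is isolated in $x$. Both cases contradict the choice of $i$ and $j$.
\end{proof}

The affine case cannot be reduced to binary relations in this way, since linear equations have arbitrarily large critical sets. We use induction on the arity instead.

\begin{lemma}\label{lem:minority}
Let $R\in\PP$ be a relation. If all columns of $s^1,s^2,s^3\in R$ are affine triples, then $m(s^1,s^2,s^3)\in R$.
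\end{lemma}
\begin{proof}
Take a counterexample of minimum arity and, subject to this, with the fewest columns that have three values. Restrict $R$ to the box spanned by the tuples, and put $u=m(s^1,s^2,s^3)$. By minimality, the set of all coordinates is critical for $u$. In particular, every column has at least the two values $u_i,u'_i$.

\begin{claim}\label{claim:plain}
No column with three values has an isolated position.
\end{claim}
\begin{claimproof}
Suppose that column $i$ does, and attach a witness at coordinate $i$. By Lemma~\ref{lem:isolated}, the witness maps the column to an affine triple with two values $c,d$ and the same isolated position. By minimality, the new relation contains $u$ with $u_i$ replaced by $d$. The only preimage of $d$ is $u_i$, so $u\in R$, a contradiction.
\end{claimproof}

If all columns have three values, then $u=s^1\in R$ by Claim~\ref{claim:plain}. Suppose that all columns have two values. By Lemma~\ref{lem:critical}(a), the pair of each column is linked to the pair $B$ of the first column. By Lemma~\ref{lem:link} these links are bijections. Attaching them turns $R$ into a relation in $\PP_B$, which is closed under $\Mn$. Since bijections commute with $\Mn$, we again get $u\in R$.

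Hence some column $i$ has three values $u_i,u'_i,w$, and some column $j$ has two values $u_j,u'_j$. Let $z$ be the restriction of $u$ to the remaining coordinates. Let $E$ be the binary relation on coordinates $i,j$ obtained by pinning the remaining coordinates to $z$. It contains $(u_i,u'_j)$ and $(u'_i,u_j)$, but not $(u_i,u_j)$. By Lemma~\ref{lem:link} it does not contain $(u'_i,u'_j)$.

\begin{claim}
The relation $E$ contains $(w,u_j)$ or $(w,u'_j)$.
\end{claim}
\begin{claimproof}
Let $Q$ be the projection of $R$ that drops coordinate $j$. We write coordinate $i$ first in its tuples. The lemma holds for $Q$, since it has smaller arity. The relation $Q$ contains $(u_i,z)$, $(u'_i,z)$, and $(w,z')$ for some $z'$.

The triple $(u_i,u'_i,w)$ is a permutation of column $i$, so it has no isolated position. Applying $m$ to these three tuples therefore gives $(u_i,z')\in Q$. Applying $m$ to $(u_i,z)$, $(u_i,z')$ and $(w,z')$ then gives $(w,z)\in Q$, as required.
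\end{claimproof}

If $(w,u_j)\in E$, then $E$ isolates the position of $u_i$ in column $i$, with $c=u_j$ and $d=u'_j$. If $(w,u'_j)\in E$, then $E$ isolates the position of $u'_i$, with $c=u'_j$ and $d=u_j$. Both contradict Claim~\ref{claim:plain}.
\end{proof}

The last two lemmas ensure feasibility. On weighted pairs we also have to control the cost.

\begin{lemma}\label{lem:additive}
Let $s,t$ be feasible for $\gamma\in\PP$, and suppose that $\{s_i,t_i\}$ is symmetric and weighted whenever $s_i\ne t_i$. Let $u,\bar u$ arise from $s,t$ by exchanging their values on some coordinates. If $u$ is feasible, then $\gamma(u)+\gamma(\bar u)=\gamma(s)+\gamma(t)$.
\end{lemma}
\begin{proof}
Pin the coordinates where $s$ and $t$ agree, restrict $\gamma$ to their box, and write $0$ for $s_i$ and $1$ for $t_i$. By Lemma~\ref{lem:critical}(b), every infeasible tuple in the box has a critical set of size two. The projection of $\Feas\gamma$ to this set contains $00$ and $11$ and is a link, so it is the equality relation by Lemma~\ref{lem:link}. Hence the coordinates split into classes such that a tuple in the box is feasible exactly when it is constant on each class.

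We can thus view $\gamma$ as a finite function of one bit per class. Choose two classes, pin the others in any feasible way, and minimize over all but one coordinate in each of the two. This gives a finite binary function $\beta$ on two weighted pairs. Suppose that $\beta(00)+\beta(11)\ne\beta(01)+\beta(10)$. By adding unary functions we can make three of its values zero and the fourth positive. Then $\Opt\beta$ is a link with three elements, contradicting Lemma~\ref{lem:link}.

So all mixed second differences vanish, and $\gamma$ is a constant plus a linear function of the class bits. The tuples $u,\bar u$ have complementary class bits, as do $s,t$. The equality follows.
\end{proof}

We can now prove the main result.

\begin{restateone}
\mainthm
\end{restateone}
\begin{proof}
Suppose that some pair $B$ is hard. Take the disequality on $B$, its two lists of size one, and for each triple in Proposition~\ref{prop:boolean} a member of $\PP_B$ that does not admit it. This finite language is NP-hard on planar instances by Proposition~\ref{prop:boolean}. By Proposition~\ref{prop:closure}, so is $\Gamma$.

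Suppose that no pair is hard. We verify the hypothesis of Proposition~\ref{prop:tractable}. For pairs that are not symmetric, use $f$ and Lemma~\ref{lem:binary}. For pairs of type $\tau$, take $\pi$ from Lemma~\ref{lem:purify}. Use $m\circ\pi$ if $\tau$ is affine, and $g\circ\pi$ otherwise. This operation is conservative, and it restricts to $\Mn$ or $\Mj$ on each pair of type $\tau$. It remains to show that it preserves optima.

Applying $\pi$ to three optimal solutions gives optimal solutions $s^1,s^2,s^3$ whose columns are $\tau$-triples. Let $u$ be their image under $m$ or $g$. Lemma~\ref{lem:minority} or Lemma~\ref{lem:majority}, applied to $\Feas\gamma$, shows that $u$ is feasible for every constraint $\gamma$.

If $\tau$ is affine or bijunctive, no pair of type $\tau$ has a preferred choice. By Lemma~\ref{lem:unary}, every constraint has the same cost at $u$ as at $s^1$. So $u$ is optimal.

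If $\tau$ is weighted, each column has at most one isolated position. So $u$ takes each value from $s^1$ or $s^2$. Let $\bar u$ take the other value. Summing Lemma~\ref{lem:additive} over all constraints shows that $u$ and $\bar u$ together cost twice the optimum. Hence both are optimal.
\end{proof}

\section{A planar algorithm for a hard language with lists of size two}\label{sec:two}
In this section we prove Theorem~\ref{thm:two}. The idea is to let a group of variables either choose one of three colors or solve a system of linear equations. If the system has no solution, the group must choose a color, and this makes the problem hard. We use Tseitin's parity equations~\cite{Tseitin} on $K_{3,3}$, and show that every planar system built from them has a solution.

Let $U$ and $F$ be the vertex set and the edge set of $K_{3,3}$, and fix $a_0\in U$ and $e_0\in F$. Let $C$ be a set of three \emph{colors}, distinct from the \emph{bits} $0$ and $1$. The domain is
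\[
D=\bigl(F\times(C\cup\{0,1\})\bigr)\cup\{\top,\bot\}.
\]
A value $(e,x)$ has \emph{sort} $e$, and $\top,\bot$ have the \emph{Boolean} sort. The language $\Gamma$ consists of all lists of size at most two and the following relations.
\begin{itemize}
\item For $a\in U$ with incident edges $e_1,e_2,e_3$, the relation $R_a$ consists of the triples $((e_1,x_1),(e_2,x_2),(e_3,x_3))$ of two kinds. Either $x_1=x_2=x_3$ is a color, or the $x_i$ are bits whose sum is odd if $a=a_0$ and even otherwise.
\item For $c\in C$, the relation $O_c$ consists of $((e_0,c),\top)$ and all $((e_0,x),\bot)$ with $x\ne c$.
\end{itemize}
Each argument of these relations prescribes a sort.

\begin{lemma}\label{lem:parity}
Consider an instance with a planar incidence graph that uses only the relations $R_a$ and prescribes one sort for each variable. It has a solution in which all variables carry bits.
\end{lemma}
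\begin{proof}
The constraints give linear equations over $\mathrm{GF}(2)$. If these have no solution, some set $X$ of them sums to $0=1$. Let $X_a$ be the set of constraints in $X$ with relation $R_a$. Then $|X_{a_0}|$ is odd, and every variable occurs in an even number of constraints in $X$.

Fix a plane polygonal drawing of the incidence graph. We work with sums of polygonal curves modulo two. The \emph{boundary} of such a sum is the set of points at which an odd number of its curves end. For $e=ab\in F$, let $P_e$ be the sum of the edges that join $X$ to variables of sort $e$. Its boundary is $X_a\cup X_b$. So $|X_a|$ and $|X_b|$ have the same parity, and therefore every $|X_a|$ is odd. If $e,e'\in F$ are disjoint, then $P_e$ and $P_{e'}$ do not meet.

For each $a$, choose $x_a\in X_a$ and join the other points of $X_a$ in pairs by arcs in general position. Let $A_a$ be the sum of these arcs. For $e=ab$, the sum $Q_e=P_e+A_a+A_b$ has boundary $\{x_a,x_b\}$. Write $\crs$ for the number of crossings modulo two, and let
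\[
N=\sum_{\{e,e'\}}\crs(Q_e,Q_{e'}),
\]
where the sum ranges over unordered pairs of disjoint edges of $K_{3,3}$.

\begin{claim}
$N=0$.
\end{claim}
\begin{claimproof}
Expand $N$ bilinearly. The terms $\crs(P_e,P_{e'})$ vanish. A term $\crs(A_a,P_{e'})$ with $a\notin e'$ occurs twice, since two edges at $a$ are disjoint from $e'$. A term $\crs(A_a,A_b)$ with $a\ne b$ occurs six times if $a,b$ lie on the same side of $K_{3,3}$, and four times otherwise.
\end{claimproof}

The next claim is van Kampen's parity argument~\cite{vK}; see~\cite{GPPTW} for its use with sums of curves.

\begin{claim}
$N=1$.
\end{claim}
\begin{claimproof}
Replace one $Q_e$ by another sum in general position with the same boundary. The difference $Z$ has empty boundary, and $N$ changes by $\crs(Z,\sum_{e'}Q_{e'})$, where $e'$ ranges over the edges disjoint from $e$. These edges form a four-cycle, so the second sum also has empty boundary. Closed curves in the plane cross an even number of times, so $N$ does not change.

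We may therefore evaluate $N$ on any drawing of $K_{3,3}$ with vertices at the points $x_a$. There is such a drawing with exactly one crossing, between two disjoint edges.
\end{claimproof}

The two claims contradict each other, so the equations have a solution.
\end{proof}

\begin{restatetwo}
\twothm
\end{restatetwo}
\begin{proof}
The problem is in NP. For hardness we reduce from \textsc{Positive 1-in-3 SAT}~\cite{Schaefer}. For each clause, introduce nine variables indexed by $F$. For each $a\in U$, impose $R_a$ on the three variables at $a$. Since $K_{3,3}$ is connected, the nine variables all carry bits or all carry the same color. Bits are impossible, because the six equations sum to $0=1$. Each color is possible. Now connect the variable of $e_0$ to the three variables of the clause by the three relations $O_c$. This expresses that exactly one of them equals $\top$.

Next consider an instance with a planar incidence graph. Reject it if some variable is prescribed two different sorts. Variables that occur only in unary constraints can be checked separately. Split the variables with sorts in $F$ into \emph{clusters}, the connected components formed by the constraints $R_a$. In a solution, each cluster is in one of four \emph{states}: all its variables carry one particular color, or all carry bits. The constraints $O_c$ depend only on the states and the Boolean variables.

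Call a state of a cluster \emph{available} if some assignment in this state satisfies the ternary and unary constraints of the cluster. Availability can be tested directly for colors, and by Gaussian elimination for bits. If the cluster has a unary constraint, at most two states are available, since lists have size at most two. If it has none, all four are available by Lemma~\ref{lem:parity}.

Encode the state of each cluster by three Boolean indicators, one for each color. The available states form a set of at most two vectors, or the set $\{000,100,010,001\}$. In both cases the set is closed under $\Mj$, so it is defined by a 2-CNF formula. Each constraint $O_c$ says that an indicator equals a Boolean variable, and lists on Boolean variables give clauses of size at most one. The instance thus reduces in polynomial time to \textsc{2-SAT}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
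We have classified the planar complexity of all finite constraint languages with lists, for decision and for optimization. The tractable languages are the same as on general instances. The proof shows that if such a language fails the general tractability criterion, then the simple gadgets of Observation~\ref{obs:gadgets}, together with scaling, constants and $\Opt$, already expose a hard problem on two values. Lists of size three are needed for this. With lists of size two, the hardness of a language can depend on a nonplanar gadget.

Languages with constants, or with lists of size two, remain unclassified in the plane. Is each of them tractable or NP-hard on planar instances? The language of Theorem~\ref{thm:two} has $47$ values, while no Boolean example exists unless $\mathrm{P}=\mathrm{NP}$~\cite{DK}. What is the smallest domain on which a hard language with constants is tractable in the plane?

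\begin{thebibliography}{99}

\bibitem{Bulatov11}
A.~A. Bulatov.
Complexity of conservative constraint satisfaction problems.
\emph{ACM Trans. Comput. Log.}, 12(4), 2011.

\bibitem{Bulatov17}
A.~A. Bulatov.
A dichotomy theorem for nonuniform CSPs.
In \emph{Proc. 58th FOCS}, 2017.

\bibitem{BJ}
A.~A. Bulatov and P.~Jeavons.
Algebraic structures in combinatorial problems.
Technical Report MATH-AL-4-2001, TU Dresden, 2001.

\bibitem{CCJK}
D.~A. Cohen, M.~C. Cooper, P.~G. Jeavons, and A.~A. Krokhin.
The complexity of soft constraint satisfaction.
\emph{Artif. Intell.}, 170(11), 2006.

\bibitem{DK}
Z.~Dvo\v{r}\'ak and M.~Kupec.
On planar Boolean CSP.
In \emph{Proc. 42nd ICALP}, 2015.

\bibitem{FZ}
P.~Fulla and S.~\v{Z}ivn\'y.
On planar valued CSPs.
\emph{J. Comput. Syst. Sci.}, 87, 2017. arXiv:1602.06323.

\bibitem{GPPTW}
X.~Goaoc, P.~Pat\'ak, Z.~Pat\'akov\'a, M.~Tancer, and U.~Wagner.
Bounding Helly numbers via Betti numbers.
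In \emph{Proc. 31st SoCG}, 2015.

\bibitem{Hadlock}
F.~Hadlock.
Finding a maximum cut of a planar graph in polynomial time.
\emph{SIAM J. Comput.}, 4(3), 1975.

\bibitem{HR}
P.~Hell and A.~Rafiey.
The dichotomy of list homomorphisms for digraphs.
In \emph{Proc. 22nd SODA}, 2011.

\bibitem{vK}
E.~R. van Kampen.
Komplexe in euklidischen R\"aumen.
\emph{Abh. Math. Sem. Univ. Hamburg}, 9, 1933.

\bibitem{KaKR}
A.~Kazda, V.~Kolmogorov, and M.~Rol\'inek.
Even delta-matroids and the complexity of planar Boolean CSPs.
In \emph{Proc. 28th SODA}, 2017. arXiv:1602.03124.

\bibitem{KKR}
V.~Kolmogorov, A.~Krokhin, and M.~Rol\'inek.
The complexity of general-valued CSPs.
\emph{SIAM J. Comput.}, 46(3), 2017. arXiv:1502.07327.

\bibitem{KZ}
V.~Kolmogorov and S.~\v{Z}ivn\'y.
The complexity of conservative valued CSPs.
\emph{J. ACM}, 60(2), 2013. arXiv:1110.2809.

\bibitem{KO}
M.~Kozik and J.~Ochremiak.
Algebraic properties of valued constraint satisfaction problem.
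In \emph{Proc. 42nd ICALP}, 2015. arXiv:1403.0476.

\bibitem{Moret}
B.~M.~E. Moret.
Planar NAE3SAT is in P.
\emph{SIGACT News}, 19(2), 1988.

\bibitem{RS}
N.~Robertson and P.~D. Seymour.
Graph minors. V. Excluding a planar graph.
\emph{J. Comb. Theory, Ser. B}, 41(1), 1986.

\bibitem{Schaefer}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proc. 10th STOC}, 1978.

\bibitem{Takhanov}
R.~Takhanov.
A dichotomy theorem for the general minimum cost homomorphism problem.
In \emph{Proc. 27th STACS}, 2010.

\bibitem{TZ}
J.~Thapper and S.~\v{Z}ivn\'y.
The power of Sherali--Adams relaxations for general-valued CSPs.
\emph{SIAM J. Comput.}, 46(4), 2017.

\bibitem{Tseitin}
G.~S. Tseitin.
On the complexity of derivation in propositional calculus.
In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}, 1968.

\bibitem{Zhuk}
D.~Zhuk.
A proof of the CSP dichotomy conjecture.
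\emph{J. ACM}, 67(5), 2020.

\end{thebibliography}

\end{document}
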